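\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Elementary bilinear estimates and energy-critical NLS]{Elementary proofs of the sharp bilinear estimates on $\bS^3$ and $\R\times\bS^3$, and energy-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Deng, Zhang, and Zhao on the three-sphere and on $\R\times\bS^3$. Their log-free bilinear eigenfunction estimate follows, with constant $3/2$, from the addition formula and one integration by parts. Neither representation theory nor Sogge's $L^4$ bound is assumed. One application of the Cauchy--Schwarz inequality then gives their bilinear Strichartz estimate on $\R\times\bS^3$, with the optimal exponent $\delta=\frac12$ in place of $\delta<\frac18$. Small-data global well-posedness of the energy-critical NLS therefore no longer depends on their anisotropic Strichartz estimate on $\R\times\T$. We prove that estimate as well, in its full range and without a kernel decomposition.
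\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $\bS^3\subset\R^4$ be the unit sphere, with its measure normalized to have mass one. On $\cM=\R\times\bS^3$, the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
iu_t+\Delta u=\pm|u|^2u,\qquad u(0)=u_0,
\end{equation}
is energy-critical. Its mass and energy are
\begin{equation}\label{eq:cons}
\frac12\int_{\cM}|u|^2,\qquad \frac12\int_{\cM}|\nabla u|^2\pm\frac14\int_{\cM}|u|^4.
\end{equation}

The work of Herr, Tataru, and Tzvetkov \cite{HTT11,HTT14}, Herr \cite{Her13}, and Herr and Strunk \cite{HS15} reduces critical problems of this kind to scale-invariant multilinear estimates. For \eqref{eq:nls}, the basic one concerns the product of two eigenfunctions on $\bS^3$. Burq, G\'erard, and Tzvetkov \cite{BGT} proved it up to a logarithm. Deng, Zhang, and Zhao \cite{DZZ} removed the logarithm and solved \eqref{eq:nls} globally for small data in $H^1$. More recently, Gan, Zhang, and Zhu \cite{GZZ} removed the logarithm on every closed three-manifold, using a parametrix, stationary phase, and H\"ormander's oscillatory integral theorem.

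On the sphere, the simplest earlier argument that we know is that of \cite{DZZ}. We simplify each of its three estimates.

\emph{The eigenfunction estimate.} For separated degrees, \cite{DZZ} uses the Peter--Weyl theorem, Schur orthogonality, and the Clebsch--Gordan coefficients of $\mathrm{SU}(2)$. For comparable degrees, it quotes Sogge's endpoint $L^4$ bound \cite{Sog88}, which rests on oscillatory integrals; \cite[Remark 4.1]{DZZ} suggests that the two cases require different methods. We obtain both from one inequality, Lemma \ref{lem:key}, which says only that a sum of squares dominates one of its terms. The two cases correspond to the test functions $fg$ and $-\Delta(f^2)$.

\emph{The anisotropic Strichartz estimate.} In \cite{DZZ}, a quadrilinear kernel is split into pieces, which are treated with different pairings of the four factors and lead to counting problems on circles and on hyperbolas. We show that the usual pairing suffices for the whole kernel.

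\emph{The bilinear Strichartz estimate.} In \cite{DZZ}, this is deduced from the anisotropic estimate by a decomposition into slabs and orthogonality in time. We estimate the product directly. This removes the slabs, the anisotropic estimate, and all number theory from the proof of well-posedness, and it gives the optimal exponent.

The passage from the bilinear Strichartz estimate to well-posedness follows the standard scheme, and we include it for completeness.

\subsection{Statement of main results}
The four theorems below correspond, in order, to the four main theorems of \cite{DZZ}. For $k\geq0$, let $E_k$ be the eigenspace of $-\Delta_{\bS^3}$ with eigenvalue $\lambda_k=k(k+2)$.

\begin{theorem}[Sharp bilinear eigenfunction estimate]\label{thm:1}
If $m\geq n\geq0$, $f\in E_m$, and $g\in E_n$, then
\[
\|fg\|_{L^2(\bS^3)}\leq\tfrac32(n+1)^{\frac12}\|f\|_{L^2(\bS^3)}\|g\|_{L^2(\bS^3)}.
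\]
\end{theorem}

Fix a real Schwartz function $\varphi$ with $\operatorname{supp}\widehat\varphi\subset[-1,1]$ and $\varphi\geq1$ on $[0,1]$.

\begin{theorem}[Refined anisotropic Strichartz estimate]\label{thm:2}
Let $0<\delta<\frac18$. For $1\leq M\leq N$, $\xi^0\in\R\times\Z$, $c\in\R$, and a unit vector $a\in\R^2$, put
\[
\mathcal R=\{\xi\in\R\times\Z:|\xi-\xi^0|\leq N,\ |a\cdot\xi-c|\leq M\}.
\]
Every $\phi\in L^2(\R\times\T)$ with $\operatorname{supp}\widehat\phi\subset\mathcal R$ satisfies
\[
\left\|\varphi(t)\int_{\R\times\Z}e^{ix\xi_1-it|\xi|^2}\widehat\phi(\xi)\dd\xi\right\|_{L^4_{t,x}(\R^2)}\leq C\left(\frac MN\right)^\delta N^{\frac14}\|\phi\|_{L^2},
\]
where $C$ depends only on $\delta$ and $\varphi$.
\end{theorem}

For dyadic $N\geq1$, let $D_N=\{\xi\in\R\times\Z_{\geq1}:N/2\leq|\xi|\leq3N\}$. The spectrum of a function on $\cM$ is defined in Section \ref{sec:pre}. The Littlewood--Paley piece $P_Nf$ has spectrum in $D_N$.

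\begin{theorem}[Sharp bilinear Strichartz estimate]\label{thm:3}
If $1\leq N_2\leq N_1$ and $f,g\in L^2(\cM)$ have spectra in $D_{N_1},D_{N_2}$ respectively, then
\[
\|e^{it\Delta}f\cdot e^{it\Delta}g\|_{L^2([0,1]\times\cM)}\leq CN_2\left(\frac{N_2}{N_1}+\frac1{N_2}\right)^{\frac12}\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{theorem}

\begin{remark}
In \cite{DZZ}, the exponent is any $\delta<\frac18$. The exponent $\frac12$ cannot be increased; see Remark \ref{rem:sharp}.
\end{remark}

Let $B_\varepsilon(\phi)$ be the open ball in $H^1(\cM)$ with center $\phi$ and radius $\varepsilon$. The spaces $X^s$ are recalled in Section \ref{sec:wp}.

\begin{theorem}[Well-posedness]\label{thm:4}
Let $s\geq1$ and $\phi\in H^1(\cM)$. There are $\varepsilon,T>0$ such that, for each $u_0\in B_\varepsilon(\phi)\cap H^s$, equation \eqref{eq:nls} has a unique solution in $C([0,T);H^s)\cap X^s([0,T))$. The quantities \eqref{eq:cons} are conserved, and the solution is a Lipschitz function of $u_0\in B_\varepsilon(\phi)\cap H^s$. There is also $\eta_0>0$ such that the solution is global whenever $u_0\in H^s$ and $\|u_0\|_{H^1}\leq\eta_0$.
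\end{theorem}

As usual, when $s>1$ the Lipschitz property is meant on bounded subsets of $H^s$; see \eqref{eq:lip}.

\subsection{Organization of the paper}
Section \ref{sec:pre} recalls the addition formula and the spectral decomposition of $\cM$. Theorem \ref{thm:1} is proved in Section \ref{sec:eig}, and Theorem \ref{thm:2} in Section \ref{sec:aniso}. Section \ref{sec:bil} contains the proofs of Theorems \ref{thm:3} and \ref{thm:4}, and does not use Section \ref{sec:aniso}. Section \ref{sec:open} lists two questions.

\subsection{Notation}
The symbols $\lesssim$, $\sim$, and $O(\cdot)$ hide constants depending at most on $\varphi$ and on fixed exponents. We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$, and put $\langle r\rangle=1+|r|$. The measure on $\R\times\Z$ is Lebesgue measure times counting measure.

\section{Preliminaries}\label{sec:pre}

\subsection{The addition formula}
Let $\Pi_k$ be the orthogonal projection of $L^2(\bS^3)$ onto $E_k$. The classical addition formula \cite[Section 1.2]{DX} gives its kernel: for every orthonormal basis $(e_i)$ of $E_k$,
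\begin{equation}\label{eq:add}
\sum_ie_i(y)\overline{e_i(z)}=(k+1)\chi_k(y,z),\qquad \chi_k(y,z)=\frac{\sin(k+1)\theta}{\sin\theta},\qquad\cos\theta=y\cdot z.
\end{equation}
Multiply the real number $\chi_n=\sum_{j=0}^ne^{i(2j-n)\theta}$ by $e^{i(m+1)\theta}/\sin\theta$ and take imaginary parts. For $m\geq n$, this gives
\begin{equation}\label{eq:prod}
\chi_m\chi_n=\chi_{m-n}+\chi_{m-n+2}+\dots+\chi_{m+n}.
\end{equation}
The proof of Theorem \ref{thm:1} uses nothing else from this section.

\subsection{Spectral decomposition}
Each $f\in L^2(\cM)$ can be written as
\[
f(x,y)=\int_{\R\times\Z_{\geq1}}e^{ix\xi_1}f_\xi(y)\dd\xi,\qquad f_\xi\in E_{\xi_2-1},\qquad\|f\|_2^2=2\pi\int\|f_\xi\|_2^2\dd\xi.
\]
We call the support of $\xi\mapsto f_\xi$ the \emph{spectrum} of $f$. The operator $1-\Delta$ multiplies $f_\xi$ by $|\xi|^2$. Let $\mathrm{Id}=\sum_NP_N$, $N=1,2,4,\dots$, be the usual smooth Littlewood--Paley decomposition, in which $P_1$ localizes $\sqrt{-\Delta}$ to $[0,2]$ and $P_N$ localizes it to $[N/2,2N]$ for $N\geq2$.

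By \eqref{eq:add}, $\|f_\xi\|_\infty\leq\xi_2\|f_\xi\|_2$. Cauchy--Schwarz in $\xi$ then gives Bernstein's inequality $\|f\|_\infty\lesssim N^2\|f\|_2$ when $f$ has spectrum in $D_N$. We also use the Sobolev embedding $H^1(\cM)\subset L^4(\cM)$.

\subsection{A Cauchy--Schwarz lemma}
Both Strichartz estimates start from a standard reduction, used on flat waveguides in \cite{TT,HTT14,DFYZZ}. Let $A,B\subset\R\times\Z$ be bounded and measurable. For $(\tau,\eta)\in\R^2$, let $S=S_{\tau,\eta}$ be the set of $(k,l)\in\Z^2$ for which some $\omega\in\R$ satisfies
\begin{equation}\label{eq:res}
(\eta-\omega,k)\in A,\qquad(\omega,l)\in B,\qquad|(\eta-\omega)^2+k^2+\omega^2+l^2-\tau|\leq2.
\end{equation}
After completing the square, the last condition reads
\begin{equation}\label{eq:r}
\left|\tfrac12(2\omega-\eta)^2-r\right|\leq2,\qquad r=r(k,l):=\tau-\tfrac12\eta^2-k^2-l^2.
\end{equation}
Put
\[
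\mu(A,B)=\sup_{\tau,\eta}\sum_{(k,l)\in S}\langle r(k,l)\rangle^{-\frac12}.
\]

\begin{lemma}\label{lem:CS}
For every Hilbert space $H$ and every $w\in L^2(A\times B;H)$,
\[
\left\|\varphi(t)^2\iint_{A\times B}e^{ix(\xi_1+\zeta_1)-it(|\xi|^2+|\zeta|^2)}w(\xi,\zeta)\dd\xi\dd\zeta\right\|^2_{L^2_{t,x}(\R^2;H)}\lesssim\mu(A,B)\iint_{A\times B}\|w\|_H^2.
\]
\end{lemma}

\begin{proof}
Extend $w$ by zero, and let $\rho=\widehat{\varphi^2}$, which is bounded and supported in $[-2,2]$. Up to a constant, the Fourier transform at $(-\tau,\eta)$ of the function on the left is
\[
\sum_{k,l}\int_\R\rho\big((\eta-\omega)^2+k^2+\omega^2+l^2-\tau\big)\,w\big((\eta-\omega,k),(\omega,l)\big)\dd\omega.
\]
Only pairs $(k,l)\in S$ contribute. For each of them, \eqref{eq:r} confines $\omega$ to a set of measure $O(\langle r\rangle^{-1/2})$. So the integrand is supported in a set of $(\omega,k,l)$ of measure $O(\mu(A,B))$. Apply Cauchy--Schwarz in $(\omega,k,l)$, integrate in $\tau$ and then in $\eta$, and use Plancherel's theorem.
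\end{proof}

\section{The eigenfunction estimate on $\bS^3$: Proof of Theorem \ref{thm:1}}\label{sec:eig}

\begin{lemma}\label{lem:key}
Let $m\geq n$, and let $f\in E_m$, $g\in E_n$ have $L^2$ norm one. For every $h\in L^2(\bS^3)$,
\begin{equation}\label{eq:key}
|\langle fg,h\rangle|^2\leq(m+1)(n+1)\sum_{k=m-n}^{m+n}\frac{\|\Pi_kh\|_2^2}{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Complete $f$ and $g$ to orthonormal bases $(f_i)$ of $E_m$ and $(g_j)$ of $E_n$. By \eqref{eq:add},
\[
|\langle fg,h\rangle|^2\leq\sum_{i,j}|\langle f_ig_j,h\rangle|^2=(m+1)(n+1)\iint\chi_m(y,z)\chi_n(y,z)\overline{h(y)}h(z)\dd y\dd z.
\]
Now insert \eqref{eq:prod}, and recall that $\chi_k$ is the kernel of $\Pi_k/(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Normalize $\|f\|_2=\|g\|_2=1$.

\textbf{Case 1:} $m\geq2n$. Taking $h=fg$ in \eqref{eq:key}, we get
\[
\|fg\|_2^2\leq\frac{(m+1)(n+1)}{m-n+1}\leq2(n+1).
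\]

\textbf{Case 2:} $n\leq m<2n$, so that $n\geq1$. We claim that
\begin{equation}\label{eq:L4}
\|f\|_4^4\leq\tfrac32(m+1)\|f\|_2^4\qquad\text{for all } m\geq1,\ f\in E_m.
\end{equation}
Since $\|f\|_4^2\leq\|\operatorname{Re}f\|_4^2+\|\operatorname{Im}f\|_4^2$, it is enough to treat real $f$ of norm one. Integration by parts gives
\begin{equation}\label{eq:parts}
\mathcal D:=\int|\nabla(f^2)|^2=\frac43\int\nabla f\cdot\nabla(f^3)=\frac43\lambda_m\int f^4.
\end{equation}
Apply \eqref{eq:key} with both factors equal to $f$ and with $h=-\Delta_{\bS^3}(f^2)$. Since $\mathcal D=\langle f^2,h\rangle=\sum_k\lambda_k\|\Pi_k(f^2)\|_2^2$ and $\lambda_k/(k+1)$ increases with $k$,
\[
\mathcal D^2\leq(m+1)^2\sum_{k=0}^{2m}\frac{\lambda_k^2}{k+1}\|\Pi_k(f^2)\|_2^2\leq(m+1)^2\frac{\lambda_{2m}}{2m+1}\,\mathcal D.
\]
Together with \eqref{eq:parts}, this proves the claim:
\[
\int f^4\leq\frac{3(m+1)^3}{(m+2)(2m+1)}\leq\frac32(m+1).
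\]
Finally, H\"older's inequality, \eqref{eq:L4}, and $m+1\leq2(n+1)$ give
\[
\|fg\|_2^2\leq\|f\|_4^2\|g\|_4^2\leq\tfrac32\sqrt2\,(n+1)\leq\tfrac94(n+1).\qedhere
\]
\end{proof}

\begin{remark}
Lemma \ref{lem:key} is an instance of Aronszajn's theorem on products of reproducing kernels \cite{Aro}. It is dual to the inequality produced by the computation in \cite[Section 4]{DZZ}, where the same two cases are distinguished. Identity \eqref{eq:prod} is the character form of the Clebsch--Gordan rule, and the relevance of such linearization formulas is noted in \cite[Remark 4.2]{DZZ}. Identity \eqref{eq:parts} is well known. Our use of it to cancel the weight $1/(k+1)$ is modeled on Foschi's proof of the sharp Stein--Tomas inequality in $\R^3$ \cite{Fos}, where an identity for four unit vectors cancels the singularity of the convolution of two spherical measures.
\end{remark}

Taking $h=\Pi_k(fg)$ in \eqref{eq:key} also recovers a familiar fact that we need later: for all $m,n\geq0$,
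\begin{equation}\label{eq:supp}
E_m\cdot E_n\subset\bigoplus_{|m-n|\leq k\leq m+n}E_k.
\end{equation}

\section{The anisotropic estimate on $\R\times\T$: Proof of Theorem \ref{thm:2}}\label{sec:aniso}

Write $k_0=\xi_2^0$ and $Q=[k_0-N,k_0+N]^2$. We need two classical counting bounds. The first is also used in \cite{DZZ}, and the second goes back to Gauss.

\begin{lemma}\label{lem:count}
The following hold uniformly in $k_0\in\Z$.
\begin{enumerate}
\item For each $\varepsilon>0$, the form $k^2+l^2$ takes any given value at $O(N^\varepsilon)$ points of $Q\cap\Z^2$.
\item Uniformly in $\alpha\in\R$, the form $q_\alpha=k^2+l^2+\frac12\alpha^2(k-l)^2$ lies in any given interval of length $K$ at $O(K+N)$ points of $Q\cap\Z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|k_0|\leq N^2$, the value is at most $8N^4$, and we use the fact that an integer $n\geq1$ has $O(n^{\varepsilon/4})$ representations as a sum of two squares \cite[Chapter XVIII]{HW}. Otherwise, write $(k,l)=(k_0+i,k_0+j)$. Then $2k_0(i+j)+(i^2+j^2)$ is prescribed, and $0\leq i^2+j^2<2|k_0|$. Division with remainder determines $i+j$ and $i^2+j^2$, which leaves at most two points.

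(2) The number of lattice points in a convex subset of $Q$ is its area plus $O(N)$, because its boundary meets $O(N)$ unit squares. Apply this to $Q\cap\{q_\alpha\leq b+K\}$ and $Q\cap\{q_\alpha<b\}$. Their areas differ by at most $\pi K/\sqrt{1+\alpha^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemma \ref{lem:CS} with $w(\xi,\zeta)=\widehat\phi(\xi)\widehat\phi(\zeta)$, it suffices to show that $\mu(\mathcal R,\mathcal R)\lesssim(M/N)^{4\delta}N$. Fix $\tau,\eta$. Then $S\subset Q$, and we claim that
\begin{equation}\label{eq:S}
\#S\lesssim MN.
\end{equation}
Let $(\omega,k,l)$ satisfy \eqref{eq:res}, so that $(\eta-\omega,k)$ and $(\omega,l)$ lie in the slab $|a\cdot\xi-c|\leq M$.

If $|a_2|\geq|a_1|$, add the two slab conditions to get $|a_1\eta+a_2(k+l)-2c|\leq2M$. Thus $k+l$ takes $O(M)$ values, and \eqref{eq:S} follows.

If $|a_2|<|a_1|$, subtract them to get $2\omega-\eta=\alpha(k-l)+O(M)$, where $\alpha=a_2/a_1$. Since $|\alpha(k-l)|\leq2N$, substitution in \eqref{eq:r} gives $q_\alpha(k,l)=\tau-\frac12\eta^2+O(MN)$. Now \eqref{eq:S} follows from Lemma \ref{lem:count}(2).

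By Lemma \ref{lem:count} (with $\alpha=0$) and \eqref{eq:S}, for $K\geq1$ the number of points of $S$ with $\langle r\rangle\leq K$ is $O(\min\{KN^\varepsilon,K+N,MN\})$. Summing over dyadic $K\geq1$, we obtain
\[
\sum_S\langle r\rangle^{-\frac12}\lesssim\sum_{K\leq N}K^{\frac12}N^\varepsilon+\sum_{N<K\leq MN}K^{\frac12}+\sum_{K>MN}K^{-\frac12}MN\lesssim N^{\frac12+\varepsilon}+(MN)^{\frac12}.
\]
With $\varepsilon=\frac12-4\delta$, each of the last two terms is at most $(M/N)^{4\delta}N$.
\end{proof}

\section{Sharp bilinear Strichartz estimate and well-posedness}\label{sec:bil}

\subsection{Bilinear Strichartz estimate}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Partition $\Z$ into intervals $I$ of $N_2$ consecutive integers, and let $f_I$ be the part of $f$ with $\xi_2\in I$. By \eqref{eq:supp}, on the spectrum of $e^{it\Delta}f_I\cdot e^{it\Delta}g$ the second coordinate is within $3N_2$ of $I$. These spectra have bounded overlap, so we may assume that $f=f_I$.

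Apply Lemma \ref{lem:CS} with $A=D_{N_1}\cap(\R\times I)$, $B=D_{N_2}$, $H=L^2(\bS^3)$, and $w(\xi,\zeta)=f_\xi g_\zeta$. Theorem \ref{thm:1} gives $\|w\|_H^2\lesssim N_2\|f_\xi\|_2^2\|g_\zeta\|_2^2$. It therefore suffices to prove
\begin{equation}\label{eq:mu}
\mu(A,B)\lesssim1+N_2^2/N_1.
\end{equation}
Fix $\tau,\eta$ and put $L=N_2+|\eta|$. In \eqref{eq:res} we have $|\omega|\leq3N_2$ and $1\leq l\leq3N_2$.

\textbf{Step 1:} \emph{$k$ takes $O(1+LN_2/N_1)$ values on $S$.} If $L\geq N_1/12$, this holds because $k\in I$. Otherwise $|\eta-\omega|\leq3L<N_1/4$, so $(\eta-\omega,k)\in D_{N_1}$ forces $k\geq N_1/4$. By \eqref{eq:res}, $k^2=\tau-\eta^2+O(LN_2)$. Hence $k$ lies in an interval of length $O(LN_2/N_1)$.

\textbf{Step 2:} \emph{for each $k$, we have $\sum_{l:(k,l)\in S}\langle r\rangle^{-1/2}\lesssim N_2/L$.} If $|\eta|\geq12N_2$, then $|2\omega-\eta|\geq|\eta|/2$. So \eqref{eq:r} gives $\langle r\rangle\gtrsim L^2$, and there are at most $3N_2$ terms. Otherwise $L\sim N_2$. As $r\geq-2$ on $S$, we can write $r+2=R^2-l^2\geq R(R-l)$, where $R\geq l$ does not depend on $l$. With $j=\lfloor R\rfloor-l$, the sum is
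\[
\lesssim1+\sum_{1\leq j\leq R}(Rj)^{-\frac12}\lesssim1.
\]

Multiplying the two bounds gives $N_2/L+N_2^2/N_1$, which proves \eqref{eq:mu}.
\end{proof}

The last sum in Step 2 is the annulus estimate of Takaoka and Tzvetkov \cite{TT}.

\begin{remark}\label{rem:sharp}
Fix $y_0\in\bS^3$. By \eqref{eq:add}, the functions $\chi_k(\cdot,y_0)$ are orthonormal. So \eqref{eq:prod} gives $\|\chi_m\chi_n(\cdot,y_0)\|_2^2=n+1$ for $m\geq n$, which is the known example showing that Theorem \ref{thm:1} is sharp \cite{BGT}. Now fix a nonzero Schwartz function $\psi$ with $\widehat\psi$ supported in $[-1,1]$, and take $f=\psi(x)\chi_{N_1}(y,y_0)$ and $g=\psi(x)\chi_{N_2}(y,y_0)$. The left side of Theorem \ref{thm:3} is then comparable to $N_2^{1/2}$. Letting $N_1=N_2^2\to\infty$ shows that the exponent $\frac12$ is optimal.
\end{remark}

\subsection{Well-posedness: Proof of Theorem \ref{thm:4}}\label{sec:wp}
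We follow \cite{HTT11,HTT14,Her13}, and handle large data by means of a weaker auxiliary norm, in the spirit of \cite{IP}.

Let $U^p$ be the atomic space whose atoms are the finite sums $\sum_j\mathbf 1_{[t_{j-1},t_j)}e^{it\Delta}\phi_j$, with $-\infty<t_0<t_1<\dots\leq\infty$ and $\sum_j\|\phi_j\|_2^p=1$. Let $V^2$ be the space of right-continuous $v:\R\to L^2(\cM)$, vanishing at $-\infty$, for which
\[
\|v\|_{V^2}^2=\sup_{(t_j)}\sum_j\|e^{-it_j\Delta}v(t_j)-e^{-it_{j-1}\Delta}v(t_{j-1})\|_2^2
\]
is finite, the value at $+\infty$ being zero by convention. For $J=[t_0,t_0+T)$ with $T\leq1$, let $\mathcal IF(t)=\int_{t_0}^te^{i(t-t')\Delta}F(t')\dd t'$. We use the following general facts from \cite[Section 2]{HHK}; for (U2) and (U3), see Proposition 2.5, Theorem 2.8, and Proposition 2.10 there.
\begin{enumerate}
\item[(U1)] There are continuous inclusions of Banach spaces $U^2\subset V^2\subset U^4\subset L^\infty_tL^2$.
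\item[(U2)] Each $v\in V^2$ is a sum $\sum_{j\geq0}v^j$ with $\|v^j\|_{U^2}+2^{j/2}\|v^j\|_{U^4}\lesssim\|v\|_{V^2}$.
\item[(U3)] If $F\in L^1(J;L^2)$, then $\|\mathbf 1_J\mathcal IF\|_{U^2}\lesssim\sup\{|\int_J\langle F,v\rangle\dd t|:\|v\|_{V^2}\leq1\}$.
\end{enumerate}
Extend functions on $J$ by zero, put $\gamma_N=\min\{1,TN^2\}^{1/4}$, and define
\[
\|u\|_{X^s(J)}^2=\sum_NN^{2s}\|P_Nu\|_{U^2}^2,\qquad\|u\|_{Z(J)}^2=\sum_N\gamma_N^2N^2\|P_Nu\|_{U^2}^2.
\]
The first is the usual restriction norm, since multiplication by $\mathbf 1_J$ does not increase the $U^2$ norm. We have $\|e^{it\Delta}u_0\|_{X^s}\lesssim\|u_0\|_{H^s}$, $\|u\|_{L^\infty H^s}\lesssim\|u\|_{X^s}$, and $\|u\|_Z\leq\|u\|_{X^1}$. By dominated convergence,
\begin{equation}\label{eq:small}
\|u\|_{Z(J)}\to0\quad\text{as }T\to0,\qquad\text{for each fixed }u\in X^1.
\end{equation}

\begin{proposition}\label{prop:V}
Let $N_2\leq N_1$ and $\kappa=N_2/N_1+1/N_2$. If $u,v\in V^2$ have spectra in $D_{N_1},D_{N_2}$, then
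\[
\|uv\|_{L^2(J\times\cM)}\lesssim\kappa^{\frac18}\gamma_{N_2}N_2\|u\|_{V^2}\|v\|_{V^2}.
\]
\end{proposition}

\begin{proof}
The left side is bounded by a constant times each of
\[
\kappa^{\frac12}N_2\|u\|_{U^2}\|v\|_{U^2},\qquad(N_1N_2)^{\frac12}\|u\|_{U^4}\|v\|_{U^4},\qquad T^{\frac12}N_2^2\|u\|_{U^4}\|v\|_{U^4}.
\]
The first bound is Theorem \ref{thm:3} applied to atoms. The second follows from H\"older's inequality and the $L^4$ estimate given by the case $f=g$ of that theorem, again applied to atoms. The third is Bernstein's inequality. Here and in (U2), spectra are preserved by applying the sharp spectral projections onto $D_{N_1}$ and $D_{N_2}$.

The smaller of the last two constants is $O(N_2/\kappa)$. Decompose $u$ and $v$ by (U2), and take the geometric mean of the $U^2$ and $U^4$ bounds with weights $\frac56$ and $\frac16$:
\[
\|uv\|_2\lesssim\sum_{i,j\geq0}2^{-\frac{i+j}{12}}\kappa^{\frac14}N_2\|u\|_{V^2}\|v\|_{V^2}\lesssim\kappa^{\frac14}N_2\|u\|_{V^2}\|v\|_{V^2}.
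\]
Combine this with the third bound, using $\min\{\kappa^{1/4},T^{1/2}N_2\}\lesssim\kappa^{1/8}\gamma_{N_2}$.
\end{proof}

\begin{proposition}\label{prop:tri}
Let $s\geq1$ and $u_1,u_2,u_3\in X^s(J)$. Then $\mathcal I(u_1\overline{u_2}u_3)\in C(J;H^s)$ and
\[
\|\mathcal I(u_1\overline{u_2}u_3)\|_{X^s}\lesssim\sum_{j=1}^3\|u_j\|_{X^s}\prod_{i\neq j}\|u_i\|_Z.
\]
\end{proposition}

\begin{proof}
Over dyadic $K\leq N$ we have $\sum(K/N+1/K)^{1/4}\lesssim1$. So Proposition \ref{prop:V} and Cauchy--Schwarz give
\begin{equation}\label{eq:sum}
\sum_{K\leq N}\|v\,P_Ku\|_{L^2(J\times\cM)}\lesssim\|v\|_{V^2}\|u\|_Z\qquad\text{if $v$ has spectrum in }D_N.
\end{equation}
By the Sobolev embedding, $u_1\overline{u_2}u_3\in L^\infty H^{-1}$, so (U3) applies to each of its dyadic pieces. By duality in $\ell^2$, we must bound
\[
\sum_{N_0,N_1,N_2,N_3}\left|\int_{J\times\cM}\overline{v_{N_0}}\,P_{N_1}u_1\,\overline{P_{N_2}u_2}\,P_{N_3}u_3\right|,
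\]
where $v_N$ has spectrum in $D_N$ and $\sum_NN^{-2s}\|v_N\|_{V^2}^2\leq1$. Conjugations play no role below, so we may assume $N_1\geq N_2\geq N_3$. By \eqref{eq:supp}, a term vanishes unless $N_1\sim\max\{N_0,N_2\}$. Bound each term by
\[
\|P_{N_1}u_1\,P_{N_3}u_3\|_2\,\|v_{N_0}P_{N_2}u_2\|_2,
\]
and sum in $N_3$ by \eqref{eq:sum}. When $N_2\leq N_0$, sum in $N_2$ by \eqref{eq:sum} as well. When $N_0<N_2$, sum in $N_0$ by Proposition \ref{prop:V}, using $\|v_{N_0}\|_{V^2}\leq N_0^s$ and $\gamma_{N_0}\leq\gamma_{N_2}$. The total is at most a constant times
\[
\|u_3\|_Z\sum_{N_1}\|P_{N_1}u_1\|_{U^2}\Big(\|u_2\|_Z\sum_{N_0\sim N_1}\|v_{N_0}\|_{V^2}+\sum_{N_2\sim N_1}\gamma_{N_2}N_2^{1+s}\|P_{N_2}u_2\|_{U^2}\Big).
\]
By Cauchy--Schwarz, this is $\lesssim\|u_1\|_{X^s}\|u_2\|_Z\|u_3\|_Z$. Finally, the dyadic pieces of $\mathcal I(u_1\overline{u_2}u_3)$ are continuous in time, and their sum converges in $X^s$, hence uniformly in $H^s$.
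\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $\mathcal N(u)=\mp i\,\mathcal I(|u|^2u)$. For $\sigma\in\{1,3,s\}$ and $z=\|u\|_Z+\|v\|_Z$, Proposition \ref{prop:tri} gives, with some $C\geq1$,
\begin{align}
\|\mathcal N(u)\|_{X^\sigma}&\leq C\|u\|_Z^2\|u\|_{X^\sigma},\label{eq:N1}\\
\|\mathcal N(u)-\mathcal N(v)\|_{X^\sigma}&\leq Cz^2\|u-v\|_{X^\sigma}+Cz(\|u\|_{X^\sigma}+\|v\|_{X^\sigma})\|u-v\|_{X^1}.\label{eq:N2}
\end{align}

\emph{Existence.} Choose $R\geq1$ with $\|e^{it\Delta}u_0\|_{X^1([0,1))}\leq R$ for $u_0\in B_1(\phi)$, and put $b=(64CR)^{-1}$. By \eqref{eq:small}, there are $\varepsilon,T\in(0,1]$ such that $\|e^{it\Delta}u_0\|_{Z(J)}\leq b$ for $u_0\in B_\varepsilon(\phi)$, where $J=[0,T)$. If $\phi=0$, we may take $T=1$. By \eqref{eq:N1} and \eqref{eq:N2}, the map $u\mapsto e^{it\Delta}u_0+\mathcal N(u)$ preserves
\[
\{u\in C(J;H^1):\|u\|_{X^1}\leq2R,\ \|u\|_Z\leq2b\}
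\]
and contracts the $X^1$ distance by a factor $\frac12$. Its fixed point solves \eqref{eq:nls} and is a Lipschitz function of $u_0\in B_\varepsilon(\phi)$.

\emph{Regularity.} If $u_0\in H^\sigma$, then by \eqref{eq:N1} the Picard iterates starting from zero have $X^\sigma$ norm $O(\|u_0\|_{H^\sigma})$. By \eqref{eq:N2}, their successive $X^\sigma$ distances satisfy $d_{j+1}\leq\frac12d_j+C'2^{-j}$, with $C'$ independent of $j$. So they converge in $C(J;H^\sigma)\cap X^\sigma$. For two solutions, \eqref{eq:N2} now yields
\begin{equation}\label{eq:lip}
\|u-v\|_{X^s}\lesssim\|u_0-v_0\|_{H^s}+(\|u_0\|_{H^s}+\|v_0\|_{H^s})\|u_0-v_0\|_{H^1}.
\end{equation}

\emph{Uniqueness.} If two solutions in $C(J;H^1)\cap X^1$ agree at a time $t_0$, then \eqref{eq:small} and \eqref{eq:N2} show that they agree on a short interval starting at $t_0$. By continuity, two solutions with the same data agree on $J$.

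\emph{Conservation.} For $H^3$ data, the solution lies in $C(J;H^3)\cap C^1(J;H^1)$, and differentiation shows that the quantities \eqref{eq:cons} are constant. The general case follows by approximating $u_0$ in $H^1$.

\emph{Small data.} The sum of mass and energy is $\frac12\|u\|_{H^1}^2+O(\|u\|_{H^1}^4)$. If $\|u_0\|_{H^1}\leq\eta_0$ and $\eta_0$ is small, conservation and continuity give $\|u(t)\|_{H^1}\leq2\eta_0$ as long as $u$ exists. The local result with $\phi=0$ and $T=1$ can therefore be iterated indefinitely. Negative times follow by time reversal.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{The best constant on $\bS^3$}
By Theorem \ref{thm:1} and Remark \ref{rem:sharp}, the best constant in the bilinear eigenfunction estimate lies in $[1,\frac32]$. Is it equal to $1$, so that zonal harmonics with a common pole are extremal? This would be a compact analogue of Foschi's theorem \cite{Fos}.

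\subsection{The energy-critical NLS on $\T\times\bS^3$}
Our argument does not settle this problem, which is raised in \cite{DZZ}. When $\omega$ is an integer, the weight $\langle r\rangle^{-1/2}$ in Lemma \ref{lem:CS} is lost, and one must count the representations of an integer by a ternary quadratic form.

\end{document}
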